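\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of plasticity for some $C(K)$ balls]{A short proof of plasticity\\ for the unit balls of some $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Fakhoury's theorem that the unit ball of $C(K)$ is plastic when the compact space $K$ has only finitely many accumulation points. Metrizability of $K$ is not needed. The main point is that, for zero-dimensional $K$, the identity is the only non-expansive bijection of the ball that fixes all extreme points. The method also recovers Fakhoury's theorem on non-expansive homeomorphisms, and shows that the unit ball of $\ell_\infty(\Gamma)$ is plastic for every set $\Gamma$.
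\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it is $1$-Lipschitz. A metric space is \emph{plastic}, in the terminology of \cite{NPW}, if its only non-expansive bijections onto itself are isometries. Compact metric spaces are the classical examples.

\medskip
Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked whether the closed unit ball $B_X$ of a real Banach space $X$ must be plastic. A separable counterexample is announced in the recent preprint \cite{Non}. The answer is positive for many classical spaces, among them:
\begin{itemize}
\item[-] strictly convex spaces (\cite{CKOW}) and $\ell_1$ (\cite{KZ});
\item[-] the space $c$ of convergent sequences (Leo \cite{L});
\item[-] $C(K)$, for $K$ compact and metrizable with finitely many accumulation points (Fakhoury \cite{F});
\item[-] $\ell_\infty$ (Haller and Leo \cite{HL}, whose proof ends with an appeal to \cite{F});
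\item[-] $c_0$ (Tang \cite{T}).
\end{itemize}
In addition, Kurik \cite{K} has shown that for any $X$, a non-expansive bijection of $B_X$ is an isometry as soon as it maps the unit sphere into itself.

\medskip
The purpose of this note is to give a short proof of the main result of \cite{F}. We obtain it without the metrizability assumption made there.

\begin{theorem}\label{main}
Let $K$ be a compact Hausdorff space having only finitely many accumulation points. Then every non-expansive bijection of $B_{C(K)}$ onto itself is the restriction of a linear isometry of $C(K)$. In particular, $B_{C(K)}$ is plastic.
\end{theorem}

A few more lines give the second theorem of \cite{F}. There, the inverse map is assumed to be continuous on the whole ball.

\begin{theorem}\label{main2}
Let $K$ be a zero-dimensional compact Hausdorff space whose isolated points are dense, and let $F:B_{C(K)}\to B_{C(K)}$ be a non-expansive bijection. If $F^{-1}$ is continuous at the constant function $1/2$, then $F$ is an isometry.
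\end{theorem}

As in \cite{L} and \cite{F}, we compose the given bijection with a linear isometry and show that the resulting map $\Phi$ is the identity. We also take from these papers the device of estimating $\Phi(f)(x)$ by comparing $f$ with a fixed point of $\Phi$ that equals $\pm1$ at $x$. The difference lies in how fixed points are produced. In \cite{F} this is done with finite-dimensional sections of the ball, Mankiewicz's extension theorem, and a long induction that keeps track of the values of $f$ at the accumulation points. We replace all this by two observations.
\begin{itemize}
\item[-] A midpoint argument shows that $\Phi$ fixes every function with values in $\{\pm\frac12,\pm1\}$.
\item[-] If $\Phi$ fixes every function with values in such a set $A$, then rounding to $A$ shows that the same is true of a set with smaller gaps, and the gaps shrink geometrically.
\end{itemize}
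Neither observation involves the accumulation points. That there are finitely many of them is used, through a dimension count, to see that the linear isometry is onto. None of the results quoted above is used in our proofs.

\medskip
Section~\ref{S2} contains the notation and two small lemmas. Theorems~\ref{main} and~\ref{main2} are proved in Sections~\ref{S3} and~\ref{S4}. Section~\ref{S5} records two further consequences, including the plasticity of $B_{\ell_\infty(\Gamma)}$.

\section{Preliminary facts}\label{S2}

Throughout, $K$ is a non-empty compact Hausdorff space, $K'$ is its set of accumulation points, and $I=K\setminus K'$. All functions are real-valued, and real numbers are identified with constant functions. We write $B=B_{C(K)}$, and we let $E$ be the set of continuous functions $K\to\{-1,1\}$, that is, the set of extreme points of $B$. We say that $f$ is \emph{within $r$} of $g$ if $\|f-g\|\leqslant r$. For $f\in B$ and $e\in E$,
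\begin{equation}\label{sign}
\|f-e\|\leqslant 1\iff ef\geqslant 0 .
\end{equation}

Call a continuous function \emph{simple} if it has finite range. If $K$ is zero-dimensional (its clopen sets form a basis), then $E$ separates points, the linear span of $E$ is the space of simple functions, and the simple functions in $B$ are dense in $B$.

If $K'$ is finite, then $I$ is dense, since a finite open set consists of isolated points. Moreover, $K$ is zero-dimensional. Indeed, each $z\in K'$ has arbitrarily small open neighbourhoods $V$ with $\overline V\cap K'=\{z\}$, and these are closed because $\overline V\setminus V\subset K'$.

\medskip
In the next two lemmas, $F:B\to B$ is a non-expansive bijection and $G=F^{-1}$.

\begin{lemma}\label{mid}
Let $p,q\in B$ satisfy $|p-q|\equiv2\rho$ for some constant $\rho$. If $z\in B$ is within $\rho$ of both $Gp$ and $Gq$, then $z=G\bigl(\frac{p+q}2\bigr)$.
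\end{lemma}

\begin{proof}
For each $x\in K$, the number $Fz(x)$ is within $\rho$ of both $p(x)$ and $q(x)$, so it is their midpoint.
\end{proof}

The following is a special case of \cite[Theorem 2.3]{CKOW}. We include a proof.

\begin{lemma}\label{ext}
We have $G0=0$. If $e\in E$, then $Ge\in E$ and $G(te)=t\,Ge$ for all $t\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $e\in E$. By Lemma~\ref{mid}, any $z\in B$ within $1$ of both $Ge$ and $G(-e)$ equals $G0$. Taking $z=0$ gives $G0=0$. Taking $z=\frac12(Ge+G(-e))$ gives $G(-e)=-Ge$. We may then take $z=1-|Ge|$, which gives $Ge\in E$. Finally, $t\,Ge$ is within $1-t$ of $Ge$ and within $1+t$ of $G(-e)$. So $F(t\,Ge)$ is within $1-t$ of $e$ and within $1+t$ of $-e$, which forces $F(t\,Ge)=te$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

We fix a non-expansive bijection $F:B\to B$ and put $G=F^{-1}$.

\subsection{A reduction}
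We first show that $G$ agrees on $E$ with a linear isometry. Formula~\eqref{key} below is \cite[Fact 3.2]{F}, and the argument for the bijectivity of $\sigma$ also follows \cite{F}. We do not need the covering lemma used there, nor any extension of $\sigma$ to $K$.

\begin{lemma}\label{red}
Assume that $K$ is zero-dimensional and that $I$ is dense, and let $\alpha=G1\in E$. There are a bijection $\sigma:I\to I$ and a linear isometric embedding $J:C(K)\to C(K)$ such that $J=G$ on $E$ and
\[
Jg(a)=\alpha(a)\,g(\sigma(a))\qquad\text{for all } g\in C(K),\ a\in I .
\]
\end{lemma}

\begin{proof}
Fix $a\in I$. Let $0<|t|\leqslant1$ and $w=F(t\ind_{\{a\}})$. Since $F0=0$ and $F$ is injective, $w\neq0$; let $y$ be any point with $w(y)\ne0$. Given $e\in E$, put $s=\sgn(t)\,Ge(a)\in\{-1,1\}$. By \eqref{sign}, $G(se)=s\,Ge$ is within $1$ of $t\ind_{\{a\}}$. So $se$ is within $1$ of $w$, and hence $se(y)=\sgn w(y)$. In other words,
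\[
Ge(a)\,e(y)=\sgn\bigl(t\,w(y)\bigr)\qquad\text{for all } e\in E .
\]
Taking $e=1$, we see that the right-hand side equals $\alpha(a)$. As $E$ separates points, it follows that $y$ is determined by $a$ alone. Writing $y=\sigma(a)$, we have
\begin{equation}\label{key}
Ge(a)=\alpha(a)\,e(\sigma(a))\qquad\text{for all } e\in E .
\end{equation}
We have also shown that $w$ vanishes except at $\sigma(a)$, so that $\sigma(a)\in I$, and that $w(\sigma(a))$ has the sign of $t\alpha(a)$.

By the intermediate value theorem, the image under $F$ of the segment $[-1,1]\ind_{\{a\}}$ therefore contains all small multiples of $\ind_{\{\sigma(a)\}}$. Two distinct such segments meet only at $0$, and $F$ is injective, so $\sigma$ is injective. Now let $b\in I$ and $e=1-2\ind_{\{b\}}$. Since $Ge\neq\alpha$, these two functions differ at some $a\in I$, and \eqref{key} gives $\sigma(a)=b$. So $\sigma$ is a bijection of $I$.

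Since $I$ is dense, restriction to $I$ identifies $C(K)$ with a closed subspace of $\ell_\infty(I)$, and $Jg=\alpha\cdot(g\circ\sigma)$ defines a linear isometric embedding $J:C(K)\to\ell_\infty(I)$. By \eqref{key}, $Je=Ge\in C(K)$ for $e\in E$. As $E$ spans a dense subspace, $J$ maps $C(K)$ into $C(K)$.
\end{proof}

\subsection{The main lemma}
The theorem will be deduced from the following statement, in which isolated points play no role.

\begin{lemma}\label{rigid}
Assume that $K$ is zero-dimensional. If a non-expansive bijection $\Phi:B\to B$ fixes every element of $E$, then $\Phi$ is the identity.
\end{lemma}

\begin{corollary}\label{onto}
In the setting of Lemma~\ref{red}, if $J$ is onto, then $F$ is the restriction of $J^{-1}$ to $B$.
\end{corollary}

\begin{proof}
The map $\Phi=F\circ J_{|B}$ is a non-expansive bijection of $B$, and $\Phi e=F(Ge)=e$ for $e\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
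As noted in Section~\ref{S2}, Lemma~\ref{red} applies, so it suffices to show that $J$ is onto. Let $N$ be the space of all $f\in C(K)$ that vanish on $K'$. For such $f$ and $\varepsilon>0$, the set $\{|f|\geqslant\varepsilon\}$ is a compact subset of $I$, hence finite. So $N$ is the closed linear span of the functions $\ind_{\{a\}}$, $a\in I$. Since $J\ind_{\{\sigma(a)\}}=\alpha(a)\ind_{\{a\}}$, we get $J(N)=N$. Being injective, $J$ thus induces an injective endomorphism of $C(K)/N$. This quotient is finite-dimensional because $K'$ is finite. Hence the induced map is onto, and so is $J$.
\end{proof}

\subsection{Proof of the main lemma}
Put $\Psi=\Phi^{-1}$. Let us call a number $r\in(0,1]$ \emph{admissible} if, for all $g\in B$ and $x\in K$,
\[
g(x)<1-r\implies\Psi g(x)\leqslant g(x),\qquad\quad
g(x)>r-1\implies\Psi g(x)\geqslant g(x).
\]
In that case, $\Psi g(x)=g(x)$ whenever $|g(x)|<1-r$. We shall obtain arbitrarily small admissible numbers from the following rounding argument.

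\begin{fact}\label{round}
Let $A\subset[-1,1]$ contain $-1$ and $1$, and suppose that $\Phi$ fixes every $A$-valued function in $B$. If $r\in(0,1]$ and each point of $[-1,1]$ is within $r$ of some point of $A$, then $r$ is admissible.
\end{fact}

\begin{proof}
Fix $x\in K$ and $\omega\in\{-1,1\}$. We claim that
\begin{equation}\label{est}
1-\omega\,\Phi f(x)\leqslant\max\bigl(1-\omega f(x),\,r\bigr)\qquad\text{for all } f\in B .
\end{equation}
Both sides are continuous in $f$, so we may assume that $f$ is simple. Its level sets are then clopen. Define $p$ to be $\omega$ on the level set containing $x$; on each other level set, let $p$ be a constant in $A$ within $r$ of the value of $f$. Then $p\in B$ is $A$-valued, so $\Phi p=p$ and
\[
1-\omega\,\Phi f(x)\leqslant\|\Phi p-\Phi f\|\leqslant\|p-f\|\leqslant\max\bigl(1-\omega f(x),\,r\bigr).
\]
Now apply \eqref{est} to $f=\Psi g$. If $\omega g(x)<1-r$, the left-hand side exceeds $r$, and hence $\omega\,\Psi g(x)\leqslant\omega g(x)$. The two choices of $\omega$ give the two required implications.
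\end{proof}

\begin{step1}
If $g\in B$ and $g(x)\neq0$, then $\Psi g(x)$ lies between $g(x)$ and $\sgn g(x)$. In particular, $\Psi g(x)=g(x)$ if $|g(x)|=1$.
\end{step1}

\begin{proof}
By Fact~\ref{round} with $A=\{-1,1\}$, the number $1$ is admissible.
\end{proof}

\begin{step2}
The number $1/2$ is admissible.
\end{step2}

\begin{proof}
By Fact~\ref{round}, it is enough to show that $\Psi p=p$ for every $p\in B$ with values in $\{\pm\frac12,\pm1\}$. Let $e=\sgn p\in E$ and $q=\frac32e-p$. Thus $q$ is obtained from $p$ by exchanging the moduli $\frac12$ and $1$, and $|p-q|\equiv\frac12$. By Step~1,
\begin{equation}\label{out}
\tfrac12\leqslant ep\leqslant e\,\Psi p\leqslant1\qquad\text{and}\qquad\tfrac12\leqslant eq\leqslant e\,\Psi q\leqslant1 .
\end{equation}
So $\|\Psi p-\Psi q\|\leqslant\frac12$, and the midpoint of $\Psi p$ and $\Psi q$ is within $\frac14$ of both. Lemmas~\ref{mid} and~\ref{ext}, applied to $\Phi$, give
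\[
\frac{\Psi p+\Psi q}2=\Psi\Bigl(\frac{p+q}2\Bigr)=\Psi\Bigl(\frac34e\Bigr)=\frac34e=\frac{p+q}2 .
\]
Hence $e(\Psi p-p)+e(\Psi q-q)=0$. Both terms are non-negative by \eqref{out}, so $\Psi p=p$.
\end{proof}

\begin{step3}
If $r\leqslant1/2$ is admissible, then so is $2r/3$.
\end{step3}

\begin{proof}
Let $A=\{-1\}\cup(r-1,1-r)\cup\{1\}$. By the admissibility of $r$ and Step~1, $\Psi$ fixes every $A$-valued function in $B$, and hence so does $\Phi$. The two gaps of $A$ have length $r$, so each point of $[-1,1]$ is within $2r/3$ of a point of $A$. Fact~\ref{round} applies.
\end{proof}

By Steps~2 and~3, there are arbitrarily small admissible numbers. Therefore $\Psi g(x)=g(x)$ whenever $|g(x)|<1$, and Step~1 covers the case $|g(x)|=1$. This proves Lemma~\ref{rigid}, and with it Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{main2}}\label{S4}

Let $G=F^{-1}$. Replacing $F$ by $f\mapsto F(f\cdot G1)$, we may assume that $G1=1$. Then $F$ fixes the constants in $B$ by Lemma~\ref{ext}, and Lemma~\ref{red} provides $\sigma$ and $J$ with $Jg=g\circ\sigma$ on $I$. By Corollary~\ref{onto}, we only have to show that $J$ is onto. The test functions used for this are adapted from \cite[Section~4]{F}.

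First, if $f\in B$ is non-negative, then
\begin{equation}\label{pos}
0\leqslant Ff(\sigma(a))\leqslant f(a)\qquad\text{for all } a\in I .
\end{equation}
Indeed, $f$ is within $1$ of the constant $1$, which gives the first inequality. It is also within $1+f(a)$ of $1-2\ind_{\{a\}}=G(1-2\ind_{\{\sigma(a)\}})$, which gives the second.

For $a\in I$, let $f_a=\frac12(1+\ind_{\{a\}})$. Since $f_a$ is within $\frac14$ of the constant $\frac34$, we have $Ff_a\geqslant\frac12$. By \eqref{pos} and the density of $\sigma(I)=I$, it follows that
\[
Ff_a=\tfrac12+d_a\ind_{\{\sigma(a)\}}\qquad\text{for some } d_a\geqslant0 .
\]
As $\|f_a-\frac12\|=\frac12$ for all $a$, the continuity of $G$ at $\frac12$ shows that $\delta=\inf_{a\in I} d_a$ is positive.

Now let $U\subset K$ be clopen and $w=F(\ind_U)$. If $a\in I\setminus U$, then $w(\sigma(a))=0$ by \eqref{pos}. If $a\in I\cap U$, then $f_a$ is within $\frac12$ of $\ind_U$, so
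\[
w(\sigma(a))\geqslant Ff_a(\sigma(a))-\tfrac12=d_a\geqslant\delta .
\]
Hence $\ind_U=J\bigl(\min(w/\delta,1)\bigr)$. The range of $J$ is closed and contains all simple functions, so $J$ is onto. \qed

\section{Additional results}\label{S5}

Corollary~\ref{onto} has two further immediate applications. The first should be compared with \cite[Section~5]{F}, where $K'$ is required to be a $G_\delta$ set.

\begin{corollary}
Let $K$ be zero-dimensional with dense isolated points. A non-expansive bijection $F:B\to B$ such that $F(E)\subset E$ is an isometry.
\end{corollary}

\begin{proof}
We have $E\subset F^{-1}(E)=J(E)$, and $E$ spans a dense subspace. So $J$ is onto.
\end{proof}

The second is due to Haller and Leo \cite{HL} for countable $\Gamma$. For arbitrary $\Gamma$, they proved that non-expansive bijections of the ball preserve extreme points, but did not claim plasticity.

\begin{corollary}
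For every set $\Gamma$, the unit ball of $\ell_\infty(\Gamma)$ is plastic.
\end{corollary}

\begin{proof}
We have $\ell_\infty(\Gamma)=C(\beta\Gamma)$, where $\beta\Gamma$ is zero-dimensional and $I=\Gamma$ is dense. Here $J$ is a permutation of the coordinates followed by changes of sign, so it is onto.
\end{proof}

\end{document}
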